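\documentclass[amsmath,amssymb,aps,pra,reprint]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\emph{Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{Exact boundary between the two Griffiths phases of a randomly layered superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Randomly layered superfluids are expected to have two Griffiths phases, which experiment has resolved only as crossovers. We locate the transition between them exactly in the three-dimensional \emph{XY} model made of weak and sufficiently strong layers. If a fraction $p$ of the layers is weak and the weak material has correlation length $\xi(T)$, the stiffness across the layers is positive if and only if $z=1/[\xi\ln(1/p)]<1$. We prove that it vanishes linearly in temperature at the transition. The transition is also visible in the momentum distribution. For layers of side $L$, the central peak has width of order $L^{-2}$ in the Griffiths superfluid, $L^{-2}\ln L$ at the transition, and $L^{-2/z}$ in the sliding phase.
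\end{abstract}

\maketitle

\section{Introduction}

Disorder that is constant along planes is much harder to average out than point disorder. A random stack of two-dimensional (2D) superfluids is the basic example with $U(1)$ symmetry. Optimal-fluctuation arguments \cite{Mohan} and a functional renormalization group \cite{Pekker} predict that it has two Griffiths phases. In the warmer, sliding phase, rare thick normal regions destroy the stiffness across the layers. In the colder Griffiths superfluid that stiffness is positive, although arbitrarily thick normal regions remain. Classical and quantum Monte Carlo studies support this picture \cite{Hrahsheh,Laflorencie}.

The quantity that separates the two phases is
\begin{equation}
\rho_\perp(L,N)=\frac{N}{L^2}\,\frac{\partial^2F}{\partial\Theta^2}\Big|_{\Theta=0}.
\end{equation}
Here $F$ is the free energy of a stack of $L\times L$ layers in which layer $0$ is held at phase $0$ and layer $N$ at phase $\Theta$. Reference \cite{Mohan} replaces the stack by a chain of springs, one for each normal region. It predicts $\rho_\perp\sim T_s-T$ below a temperature $T_s$ and $\rho_\perp\sim N^{1-z}$ above it. This replacement is not controlled near $T_s$. A 2D layer has no long-range order of its own, so the coupling across a normal region depends on the order induced by the rest of the stack, and vortices can weaken it further. There are rigorous results for \emph{XY} models on percolation clusters and random geometric graphs \cite{DG,DM}. For layered disorder, to our knowledge, neither the location of $T_s$ nor the critical behavior there has been established.

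Reed, Smith, Dewan, and Rolston \cite{Reed} built such a stack from $^{87}$Rb and found crossovers in its momentum distribution that are compatible with the two phases. They could not measure the stiffness, and they pointed out that a comparison with theory needs calculations of other observables.

We determine the boundary exactly for the model of Refs.~\cite{Mohan,Hrahsheh}, provided its strong layers are strong enough. Above $T_s$ we prove the law $N^{1-z}$. At $T_s$ we find that the stiffness decays as $1/\ln N$. Below $T_s$ we bound it above and below by multiples of $T_s-T$. We also obtain matching bounds on the axial coherence length, and hence on the width of the central peak in the momentum distribution. The full cosine interaction, with its vortices, is kept throughout.

\section{Theoretical Approach}

We compare the stack with simpler networks by correlation inequalities. Making the strong layers rigid gives upper bounds on stiffness and coherence. For lower bounds we cut the stack into cells and carry the phase along random routes through them. This section states the result and collects the inequalities.

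\emph{Model.} The sites are $x=(\mathbf r,n)$, with $\mathbf r\in\Lambda_L=\{1,\dots,L\}^2$ and $n\in\mathbb Z$. The lateral boundaries are free, $k_B=1$, and
\begin{equation}
\mathcal H=-\sum_{\av{xy}}J_{xy}\cos(\theta_x-\theta_y).
\end{equation}
Bonds between layers have coupling $J_\perp>0$. Each layer is independently \emph{weak} with probability $p\in(0,1)$ and \emph{strong} otherwise. Its in-plane coupling is $J_l\ge0$ if it is weak and $J_u$ if it is strong. We write $G(x,y)=\av{\cos(\theta_x-\theta_y)}$, $\kappa=J_\perp/T$, and $\E$ for the disorder average. Infinite systems are limits of free ones.

The \emph{weak material} is the clean model on $\mathbb Z^3$ with all layers weak. Let $T_l$ be the infimum of the temperatures at which its susceptibility is finite. For $T>T_l$, define in this material
\begin{equation}
g(n)=\sum_{\mathbf r}G\big(0,(\mathbf r,n)\big),\quad
\mu=\frac1\xi=-\lim_{n\to\infty}\frac{\ln g(n)}n .
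\end{equation}
Consecutive strong layers of the stack are separated by a \emph{gap} of $\ell\ge0$ weak layers, with probability $(1-p)p^\ell$. Set
\begin{equation}
z=\frac{\mu}{\ln(1/p)},\qquad
\Gamma(L)=\E\min\Big(1,\frac{e^{\mu\ell}}{L^2}\Big).
\end{equation}
We write $\asymp$ for equality up to constant factors. Summing the geometric series gives, at fixed $T$ and large $L$,
\begin{equation}\label{Gamma}
\Gamma(L)\asymp
\begin{cases}
L^{-2},& z<1,\\
L^{-2}\ln L,& z=1,\\
L^{-2/z},& z>1.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
The equation
\begin{equation}\label{Ts}
p\,e^{1/\xi(T_s)}=1
\end{equation}
has exactly one solution $T_s\in(T_l,\infty)$. Let $I\subset(T_l,\infty)$ be any compact interval with $T_s$ in its interior. There are positive constants $J_0,L_0,c,C$, depending only on $p,J_\perp,J_l,I$, such that the following hold for $J_u\ge J_0$ and $T\in I$.

(a) If $T<T_s$, then almost surely every limit point of $\rho_\perp(L,N)$, as $N\to\infty$ and $L^2/N\to\infty$, satisfies
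\[
c\,(T_s-T)\le\rho_\perp\le C\,(T_s-T).
\]
If $T\ge T_s$, then $\sup_L\rho_\perp(L,N)\to0$ almost surely.

(b) Let $\Sigma_N=N\ln N$ if $T=T_s$, and $\Sigma_N=N^z$ if $T>T_s$. For each $\epsilon>0$ there is $M=M(\epsilon,T)$ such that, for large $N$ and $L^2\ge M\Sigma_N$,
\[
M^{-1}N/\Sigma_N\le\rho_\perp(L,N)\le MN/\Sigma_N
\]
with probability at least $1-\epsilon$.

(c) In the infinite stack with $L\ge L_0$, any two sites $n\ge0$ layers apart satisfy
\[
c\,e^{-C\Gamma(L)n}\le e^{\E\ln G(x,y)}\le\E G(x,y)\le C e^{-c\Gamma(L)n}.
\]
\end{theorem}

We will see that $\rho_\perp/T$ is nonincreasing in $T$. The stiffness is therefore positive at every $T<T_s$ and zero at every $T\ge T_s$, also outside $I$. Note that $T_s$ does not depend on $J_u\ge J_0$. For $J_l=0$ the weak material consists of independent chains, and Eq.~\eqref{Ts} takes the closed form $I_1(J_\perp/T_s)/I_0(J_\perp/T_s)=p$ in terms of modified Bessel functions.

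In what follows $T\in I$ unless stated otherwise, and $c,C$ may change from line to line.

\emph{Networks.} A network is a finite graph with couplings $K_{xy}\ge0$, weight $\exp\sum K_{xy}\cos(\theta_x-\theta_y-A_{xy})$, and partition function $Z(A)$. The phases $A$ vanish unless they are displayed. An edge may be split into parallel edges whose couplings add up to its own. We use three published results.

(i) For integer vectors $m$, $\av{\cos m\cdot\theta}$ is nonnegative and nondecreasing in every coupling \cite{Ginibre}. Deleting edges therefore lowers $G$, and merging vertices raises it.

(ii) For all phases $A$, $|\av{e^{i(\theta_x-\theta_y)}}_A|\le G(x,y)$ \cite{MMP}.

(iii) For every $\eta>0$ there are $K,c>0$ such that the \emph{XY} model on $\mathbb Z^2$ with coupling $K$ has $G(0,x)\ge c(1+|x|)^{-\eta}$ \cite{FS}.

Let $Z(\Theta)$ be the partition function at fixed $\theta_v-\theta_u=\Theta$, and let $Q(u,v)=-(\ln Z)''(0)$. When $u$ and $v$ are the merged end layers of the stack, $\rho_\perp=TNQ/L^2$. By (ii), $\ln[Z(0)/Z(A)]$ is nondecreasing in every coupling. Since $Z(\Theta)$ is a twisted partition function of the network with $u$ and $v$ merged, $Q$ is nondecreasing too.

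For a chain of networks joined at single vertices,
\begin{equation}\label{series}
Q^{-1}\ge\sum_iQ_i^{-1}.
\end{equation}
Indeed, distribute the twist as $\Theta=\sum\Theta_i$ by a gauge transformation and then merge all junctions. This gives $Q\Theta^2\le\sum Q_i\Theta_i^2$, and we minimize over the $\Theta_i$.

\emph{Walks.} We use the random-walk representation of Ref.~\cite{BFS}. For complex spins $\psi_x=|\psi_x|e^{i\theta_x}$, one checks on monomials that
\[
\int d\theta_x\,\psi_xf=\int_0^{|\psi_x|^2}\!\!dt\int d\theta_x\,
\frac{\partial f}{\partial\bar\psi_x}\Big|_{|\psi_x|^2\to|\psi_x|^2-t}.
\]
Iteration writes $G(u,v)$ as a sum over walks from $u$ to $v$. Each step carries a factor $K_{xy}/2$, and each visit carries an integral $dt$. The total time $\tau_x$ spent at $x$ is at most $1$. The walk has a further factor $\zeta(\tau)=Z_\tau/Z$, where $Z_\tau$ belongs to the \emph{depleted} network with spin lengths $\sqrt{1-\tau_x}$.

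By (i), $\zeta(\tau)$ is nonincreasing in every coupling. The expansion can be stopped at any step. What remains is a correlation in the depleted network, which by (i) is at most the undepleted one.

Stopping when the walk first leaves a subnetwork with correlations $G'$ gives the Simon--Lieb inequality \cite{SL},
\begin{equation}\label{SL}
G(u,v)\le G'(u,v)+\sum_{(x,y)}G'(u,x)\frac{K_{xy}}2G(y,v),
\end{equation}
where the sum runs over oriented edges outside the subnetwork. Expanding one factor $\psi_u$ until its walk ends at $x$ or $y$ gives
\begin{multline}\label{gauss}
\av{\cos(\theta_u+\theta_v-\theta_x-\theta_y)}\\
\le G(u,x)G(y,v)+G(u,y)G(x,v).
\end{multline}
In $\av{\psi_u^n\bar\psi_v^n}$, we expand one factor $\psi_u$ until its walk first reaches $v$. Induction on $n$ gives
\begin{equation}\label{harm}
\av{\cos n(\theta_u-\theta_v)}\le G(u,v)^n.
\end{equation}

Next fix $\theta_o=0$ and expand $\av{\psi_x(\bar\psi_y-\psi_y)}$. A walk that reaches $o$ leaves the factor $\av{\bar\psi_y-\psi_y}_\tau=0$. Hence
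\begin{equation}\label{sin}
2\av{\sin\theta_x\sin\theta_y}=\text{weight of walks $x\to y$ avoiding $o$}.
\end{equation}
This is nonnegative, and $\av{\cos\theta_x\cos\theta_y}\ge G(x,o)G(o,y)$ by (i). We recover the known triangle inequality (see also Ref.~\cite{vEL}),
\begin{equation}\label{tri}
G(x,y)\ge G(x,o)G(o,y).
\end{equation}

The next lemma lets us replace a rigid boundary by one that is merely coherent. Write $G_B$ for correlations computed with only the edges inside a vertex set $B$.

\begin{lemma}\label{glue}
Let $u\notin B$ and $v\in B$. There are weights $\pi(y)\ge0$, which do not depend on the edges inside $B$, such that
\[
G(u,v)\ge\sum_{y\in B}\pi(y)G_B(y,v).
\]
They are supported on vertices with a neighbor outside $B$. Their sum is the correlation between $u$ and $B$ when $B$ is merged to a point.
\end{lemma}

\pf Stop the walk on its first arrival in $B$, at $y$. Then $\tau=0$ on $B$, so the remaining correlation is at least $G_B(y,v)$. The factor $\zeta(\tau)$ is at least its value with $B$ merged. Let $\pi(y)$ be the weight of the stopped walks in the merged network. \done

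\begin{lemma}\label{GQ}
For any two vertices of a network,
\[
\frac{G^2}{1-G^2}\le Q\le\frac{4G}{(1-G)^3}.
\]
\end{lemma}

\pf With $c_n=\av{\cos n\Theta}\ge0$ we have $Q=\sum n^2c_n/\sum c_n$. The upper bound follows from Eq.~\eqref{harm}.

For the lower bound we adapt an argument for lattice Gaussians due to Regev and Stephens-Davidowitz \cite{RSD}. Write two replicas as $\phi+\phi'$ and $\phi-\phi'$. Then
\begin{multline}\label{kernel}
Z(A+B)Z(A-B)\\=\iint e^{\sum_e2K_e\cos(\nabla_e\phi-A_e)\cos(\nabla_e\phi'-B_e)}\,d\phi\,d\phi'.
\end{multline}
Expanding the exponential shows that this kernel in $A,B$ is positive semidefinite. The Cauchy--Schwarz inequality gives
\[
Z(\Theta)^2Z(t)^2\le Z(\Theta+t)Z(\Theta-t)Z(0)^2.
\]
At order $t^2$ this says $-(\ln Z)''(\Theta)\le Q$ for all $\Theta$. Integrating by parts in $\Theta$, we find $\av{[(\ln Z)']^2}\le Q$ and $G=-\av{\sin\Theta\,(\ln Z)'}$. Thus $G^2\le\av{\sin^2\Theta}Q\le(1-G^2)Q$. \done

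Our last tool extends the synchronization method of Refs.~\cite{Abbe,GS} from single edges to subnetworks. Choose edge-disjoint subnetworks, called \emph{cells}. A \emph{route} $\omega$ from $u$ to $v$ is a sequence $u=x_0,\dots,x_k=v$ together with distinct cells $\mathcal C_j$ containing $x_{j-1}$ and $x_j$. Let $\lambda_{\mathcal C}>0$ be a lower bound for the correlation $G_{\mathcal C}$ of the isolated cell between any entry and exit that are used.

\begin{lemma}\label{route}
For any measure $P$ on routes with total mass $q$,
\[
q^2\,G(u,v)^{-2}\le W:=\sum_{\omega,\omega'}P(\omega)P(\omega')\prod_{\mathcal C\in\omega\cap\omega'}\lambda_{\mathcal C}^{-2}.
\]
\end{lemma}

\pf Delete all edges outside the cells. Draw $\theta$ uniformly, and independently draw a configuration $\phi^{\mathcal C}$ from the Gibbs measure of each cell. Put $\chi^{\mathcal C}=\theta-\phi^{\mathcal C}$ on $\mathcal C$. Given all the $\chi^{\mathcal C}$, the law of $\theta$ is the Gibbs measure with phases $A=\nabla\chi^{\mathcal C}$. Define
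\[
O=\sum_\omega P(\omega)\prod_j
\frac{\exp\big[i\chi^{\mathcal C_j}_{x_j}-i\chi^{\mathcal C_j}_{x_{j-1}}\big]}{G_{\mathcal C_j}(x_{j-1},x_j)}.
\]
The angles $\theta$ telescope and the cells are independent, so $Oe^{i(\theta_u-\theta_v)}$ has mean $q$. Conditioning on $\chi$ and using (ii) shows that $q$ is at most $G(u,v)$ times the mean of $|O|$. In the mean of $|O|^2$, a cell used by only one route contributes $1$, and a shared cell contributes at most $\lambda_{\mathcal C}^{-2}$. \done

\section{Analysis}

We first study the weak material, a single gap, and a single strong layer. We then assemble the stack.

\emph{The weak material.} Let $g_{\rm sl}(\ell)$ be the correlation between one site of the bottom layer and the whole top layer of a free, laterally infinite slab of $\ell$ weak layers.

\begin{lemma}\label{mass}
We have $g(n)\asymp e^{-\mu n}$ and $g_{\rm sl}(\ell)\asymp e^{-\mu\ell}$. For $T<T'$ in $I$, $\mu(T')-\mu(T)\asymp T'-T$. The function $\mu$ maps $(T_l,\infty)$ onto $(0,\infty)$.
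\end{lemma}

\pf Reflection positivity in planes through and between layers gives $g(n)=\int_0^{e^{-\mu}}t^{|n|}d\nu(t)$ with a positive measure $\nu$. In particular $g(n+1)\le e^{-\mu}g(n)$ for $n\ge0$.

Let $g_+(\ell)\le g(\ell)$ be the analog of $g(\ell)$ in the half-space $n\le\ell$. Equation \eqref{SL} gives
\[
g(n+\ell+1)\le\tfrac\kappa2\,g_+(\ell)g(n),\qquad
g_+(\ell)\le\tfrac\kappa2\,g(0)g_{\rm sl}(\ell).
\]
Iterating the first inequality yields $\frac\kappa2g_+(\ell)\ge e^{-\mu(\ell+1)}$. Together with $g_{\rm sl}(\ell)\le g(\ell-1)$, these bounds prove the first claim. They also show that $\mu>0$, and that $\mu\to\infty$ as $T\to\infty$.

For the second claim put $U=G(u,x)G(y,v)$ and $U'=G(u,y)G(x,v)$. In any network,
\begin{equation}\label{deriv}
\frac{(U-U')^2}{2(U+U')}\le\frac{\partial G(u,v)}{\partial K_{xy}}\le\frac{U+U'}2 .
\end{equation}
The upper bound is Eq.~\eqref{SL} for an infinitesimal parallel edge. For the lower bound, the substitution used in Eq.~\eqref{kernel} shows that
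\[
k(m,m')=\av{\cos\tfrac{m+m'}2\cdot\theta}\av{\cos\tfrac{m-m'}2\cdot\theta}
\]
is positive semidefinite on each class of integer vectors modulo $2$. Take $m_\pm=\delta_u-\delta_v\pm(\delta_x-\delta_y)$ and $m_0=\delta_u+\delta_v-\delta_x-\delta_y$. Then
\begin{align*}
k_{++}+k_{--}-2k_{+-}&=2\,\partial G(u,v)/\partial K_{xy},\\
k_{-0}-k_{+0}&=U-U',
\end{align*}
and $k_{00}\le U+U'$ by Eq.~\eqref{gauss}. The Cauchy--Schwarz inequality gives the lower bound.

Now take $u=0$, and sum over $v$ in layer $n$ and over the vertical edges from layer $j$ to layer $j+1$, where $0\le j<n$. We have
\[
\sum U=g(j)g(n-j-1),\qquad\sum U'\le e^{-2\mu}\sum U.
\]
By Cauchy--Schwarz, the left side of Eq.~\eqref{deriv} sums to at least $c\,g(n)$ for each $j$. The right side, summed over $v$ and all edges, is at most $Cn\,g(n)$. Hence $\partial\ln g(n)/\partial(1/T)\asymp n$, where the inequalities pass to infinite volume in integrated form. This proves the second claim.

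It remains to let $T\downarrow T_l$. For $J_l=0$ we have $T_l=0$ and $\mu=\ln[I_0(\kappa)/I_1(\kappa)]\to0$. For $J_l>0$, the susceptibility $\sum_ng(n)$ diverges at $T_l$ \cite{SL}, while the infrared bound \cite{FSS} gives $\sum_n(-1)^ng(n)\le{\rm const}/\kappa$. The spectral representation gives $\sum g(n)\le\coth^2(\mu/2)\sum(-1)^ng(n)$, so again $\mu\to0$. \done

Thus $T_s$ exists and is unique. For $T<T_s$,
\begin{equation}\label{mean}
\E e^{\mu\ell}=\frac{1-p}{1-pe^{\mu}}\asymp\frac1{T_s-T},
\end{equation}
and this mean is infinite for $T\ge T_s$.

\emph{One gap.} Let $Q_{R,\ell}$ be the value of $Q$ for two rigid plates separated by a box $\mathcal B$ of $\ell$ weak layers of side $R$. We need it up to a constant factor, since even a power of $\ell$ would change the critical behavior.

\begin{lemma}\label{gap}
For all $R$ and $\ell$, $Q_{R,\ell}\le CR^2e^{-\mu\ell}$. There is a constant $C_1$ such that $Q_{R,\ell}\ge cR^2e^{-\mu\ell}$ whenever $R\ge C_1(\ell+1)$.
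\end{lemma}

\pf For $\ell=0$, $Q=\kappa R^2$. For $\ell\ge1$, differentiate $\ln Z$ once in each plate angle. This gives $Q_{R,\ell}=\kappa^2\sum\av{\sin\theta_x\sin\theta_y}$, with $x$ in the bottom layer of $\mathcal B$, $y$ in its top layer, and both plates at angle zero. By Eq.~\eqref{sin}, $2Q_{R,\ell}/\kappa^2$ is the weight of the walks crossing $\mathcal B$, computed with the factor $\zeta^{\rm pl}$ of the network with plates. With the factor $\zeta^{\mathcal B}\ge\zeta^{\rm pl}$ of the free box, the same walks have weight
\[
V=\sum_{x,y}G_{\mathcal B}(x,y)\le R^2g(\ell-1).
\]
This is the upper bound.

Apply Eq.~\eqref{SL} to $\mathcal B$ inside the infinite slab. At most $4R$ edges leave $\mathcal B$ in each layer, so
\[
R^2g_{\rm sl}(\ell)\le V+CR\sum_{n=1}^\ell g(n-1)g(\ell-n).
\]
By Lemma~\ref{mass}, $V\ge cR^2e^{-\mu\ell}$ when $R\ge C_1(\ell+1)$.

To compare $\zeta^{\rm pl}$ with $\zeta^{\mathcal B}$, interpolate linearly between the depleted couplings $K^\tau_e$ and the original ones:
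\[
\ln\zeta(\tau)=-\int_0^1dt\sum_e(K_e-K^\tau_e)\av{\cos\nabla_e\theta}_t .
\]
Only edges touching the walk contribute. For $v$ in layer $n$, put $\varepsilon(v)=e^{-\mu(n-1)}+e^{-\mu(\ell-n)}$. By Eq.~\eqref{SL}, the plates raise the correlation on an edge of $\mathcal B$ at $v$ by at most $C\varepsilon(v)$. An edge from $v$ to a plate contributes at most $\kappa\le\kappa\varepsilon(v)$. Therefore
\[
\ln(\zeta^{\mathcal B}/\zeta^{\rm pl})\le C\sum_{v\ {\rm visited}}\varepsilon(v).
\]

Stopping at $v$ shows that the free walks from $x$ to $y$ that visit $v$ have weight at most $G_{\mathcal B}(x,v)G_{\mathcal B}(v,y)$. Under the normalized free weight, the mean number of sites visited in layer $n$ is thus at most $R^2g(n-1)g(\ell-n)/V\le C$. The mean of $\ln(\zeta^{\mathcal B}/\zeta^{\rm pl})$ is then bounded independently of $\ell$. Jensen's inequality gives $Q_{R,\ell}\ge cV$. \done

\emph{One strong layer.} We need a version of (iii) that holds in a free square, up to its corners.

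\begin{lemma}\label{layer}
For every $\eta>0$ there is $K$ such that, with coupling $K$, $G_{\Lambda_R}(x,y)\ge R^{-\eta}$ for all $R$ and all $x,y\in\Lambda_R$.
\end{lemma}

\pf Take $K$ from (iii) with exponent $\eta'=\eta/12$. In this proof constants may depend on $\eta$. Fix all spins outside $\Lambda_R$ at angle zero. By (i) and (iii), $\av{\cos\theta_x}\ge cR^{-\eta'}$.

Let $f_x={\rm dist}(x,\Lambda_R^c)/R$. Integration by parts with $\sum f_x\partial/\partial\theta_x$ gives the Bogoliubov inequality
\[
\Big(\sum_xf_x\av{\cos\theta_x}\Big)^2\le
K\sum_e(\nabla_ef)^2\sum_{x,y}\av{\sin\theta_x\sin\theta_y}.
\]
By Eq.~\eqref{sin}, $2\av{\sin\theta_x\sin\theta_y}\le G_{\Lambda_R}(x,y)$. It follows that $\sum_{x,y}G_{\Lambda_R}(x,y)\ge cR^{4-2\eta'}$.

We next find one well-separated pair with a large correlation. Take the square $|x|_\infty\le2R$, with boundary $\partial$. Attach a separate copy of a translate of $\Lambda_R$, identifying only the sites that lie on $\partial$. Apply Lemma~\ref{glue} with $u=0$ and with $B$ the union of $\partial$ and the copy. The weights $\pi$ are the same for all translates and sum to at least $cR^{-\eta'}$. Summing $G(0,v)$ over the translates that meet $\partial$, and over $v$ in the copy, gives at least $cR^{4-3\eta'}$. There are $O(R^4)$ terms, so one of them is at least $cR^{-3\eta'}$.

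Merge coincident sites. We have found $v$ with $R\le|v|_\infty\le3R$ and $G(0,v)\ge cR^{-3\eta'}$ in the free square $|x|_\infty\le3R$ with coupling $2K$. Lattice symmetry and Eq.~\eqref{tri} then give $G(0,(d,d))\ge cR^{-6\eta'}$ in the square $|x|_\infty\le6R$, where $d=|v_1|+|v_2|\in[R,6R]$.

Given $x,y\in\Lambda_R$, fold each coordinate interval $[-6R,6R]$ into $\{1,\dots,R\}$ by a zigzag map that sends $0$ to $x_i$ and $d$ to $y_i$. Since $d\ge R$, this can be done with steps of size at most one and with each value taken a bounded number of times. Folding merges vertices and multiplies couplings by a bounded factor. Hence $G_{\Lambda_R}(x,y)\ge cR^{-\eta/2}$ at coupling $CK$. This proves the claim for large $R$. A further increase of the coupling covers the finitely many remaining sizes. \done

\emph{Upper bounds in Theorem~\ref{main}.} Number the strong layers so that number $0$ is the first with $n\ge0$. Gap $i$ lies between strong layers $i-1$ and $i$. The lengths $\ell_i$ are independent and geometric, except that the law of $\ell_0$ has an extra factor proportional to $\ell+1$. For the stiffness we may take layer $0$ to be strong and all gaps identically distributed, since the sample does not involve the couplings at $n\le0$. Put $r_i=e^{\mu\ell_i}$.

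Merge each strong layer to a point. Equation \eqref{series} and Lemma~\ref{gap} give
\begin{equation}\label{upper}
\rho_\perp\le CN\Big/\sum_ir_i ,
\end{equation}
where the sum runs over the complete gaps in the sample. Their number is asymptotic to $(1-p)N$. The law of large numbers and Eq.~\eqref{mean} give the upper bounds in (a).

For (b), note that $\Pr(r_i\ge t)\asymp t^{-1/z}$. If $z>1$, the largest term exceeds $tN^z$ with probability at least $1-e^{-ct^{-1/z}}-o(1)$, which is close to one for small $t$. If $z=1$, a sum of $cN$ terms $\min(r_i,N)$ has mean of order $N\ln N$ and variance $O(N^2)$. Chebyshev's inequality completes the upper bound.

For (c), correlations factorize over the merged layers. By Lemmas~\ref{GQ} and \ref{gap}, each complete gap between $x$ and $y$ contributes at most $(1+cr_i/L^2)^{-1/2}$. This factor has mean at most $1-c\Gamma$. Except with probability $Ce^{-cn}$, the first $\lfloor(1-p)n/2\rfloor$ gaps above $x$ lie between the two sites. They are independent, so $\E G\le Ce^{-c\Gamma n}$.

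\emph{Cells for the lower bounds.} Let $s=\min(1,1/z)$, which is bounded away from zero on $I$. Let $a_i$ be the smallest power of $4$ with $a_i\ge r_i$. Since $s\mu\le\ln(1/p)$, all gaps satisfy
\begin{equation}\label{moment}
\E\,a_i^{0.95s}\le C .
\end{equation}
We will choose a small $\delta>0$, then a large even integer $R_0$, and finally $J_0$.

For now let $L=R_0\sqrt\Omega$, with $\Omega$ a power of $4$. Partition $\Lambda_L$ into nested dyadic squares, and say that a square of side $R_0\sqrt a$ has \emph{area} $a$. Put $\bar a_i=\min(a_i,\Omega)$. For $i\ge1$,
\begin{equation}\label{Gam2}
\E\,\bar a_i/\Omega\asymp\Gamma(L),\qquad
c\,\Omega^{-s}\le\Gamma(L)\le C\Omega^{-0.95s}.
\end{equation}

Split every edge of a strong layer into six equal shares. We use two kinds of cells. A \emph{hop} consists of one share of the edges of a dyadic square in a strong layer. A \emph{bridge} over gap $i$ belongs to a square $S$ of area $\bar a_i$. It consists of one share of the edges of $S$ in each adjacent strong layer, together with the weak box and the vertical edges over one quadrant of $S$.

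A full system of bridges and one partition of each strong layer into hops use three shares and one quadrant per square. The stack therefore holds a second, edge-disjoint copy of this system, which we keep in reserve.

For large $R_0$ and $J_0$, hops of area $b$ and bridges over gap $i$ satisfy, respectively,
\begin{equation}\label{crude}
\lambda^{-2}\le(2b)^\delta,\qquad\lambda^{-2}\le(2\bar a_i)^\delta D_i ,
\end{equation}
where $D_i=(a_i/\bar a_i)^C$. For hops this is Lemma~\ref{layer}. For a bridge, two applications of Lemma~\ref{glue} allow us to take
\begin{equation}\label{bridge}
\lambda=m_-m_+G_{\rm rigid}.
\end{equation}
Here $m_\pm\ge(R_0\sqrt{\bar a_i})^{-\eta}$ are the smallest correlations within the two faces, and $G_{\rm rigid}$ is the correlation between the merged faces.

If $a_i\le\Omega$ and $R_0$ is large, Lemma~\ref{gap} applies and gives $Q\ge cR_0^2$. Lemma~\ref{GQ} then gives $G_{\rm rigid}\ge2^{-\delta/4}$. If $a_i>\Omega$ and $L/2\ge C_1(\ell_i+1)$, the same lemmas give $G_{\rm rigid}\ge c\,\Omega/a_i$. In the remaining case $a_i/\Omega\ge e^{\mu\ell_i/2}$ for large $R_0$, and a single column gives $G_{\rm rigid}\ge e^{-C(\ell_i+1)}$. In the last two cases $a_i/\Omega\ge4$, so $G_{\rm rigid}^{-2}\le D_i$. Taking $\eta$ small proves Eq.~\eqref{crude}.

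We define the \emph{cost} $w$ of a cell by writing these bounds as $1+w$ and $(1+w)D_i$. So far a cell of area $a$ has cost $w(a)=(2a)^\delta-1$.

\emph{Random routes.} Two independent routes must rarely share a cell, as for the unpredictable paths of Ref.~\cite{BPP}. Fix $\sigma\in\{s,s/40\}$. Each strong layer independently offers hops of one area $b\in\{1,4,16,\dots\}$, chosen with probability proportional to $b^{-\sigma/10}$. Offers with $b>\Omega$ are ignored.

A route from strong layer $0$ to strong layer $N$ passes through \emph{slots} $j=1,\dots,2N+1$, which alternate between hops and bridges. It uses every bridge slot, and it accepts an offered hop with probability $b^{-\sigma/2}$. In a slot that it uses, it takes the cell over its present position and exits at a uniformly chosen site of that square. Averaged over offers, each hop slot is used with area $b\le\Omega$ with probability at least $cb^{-0.6\sigma}$.

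Two independent routes, with the same offers, \emph{meet} in a slot if they use the same cell there. With $D=\prod_{i=1}^ND_i$, the product in Lemma~\ref{route} is at most
\[
D\sum_{j_1<\dots<j_k}\ \prod_{m=1}^kw_{j_m}\mathbf 1\{\text{the routes meet in }j_m\},
\]
where the sum includes $k=0$.

Condition on all offers and acceptances. Let $b_m$ be the area of slot $j_m$, and let $\mathcal A_m$ be the largest area used by either route from slot $j_{m-1}$ to slot $j_m$ inclusive. After a meeting the two positions are independent and uniform in one square. Just before $j_m$ they are independent and uniform in two nested squares. If both routes use slot $j_m$, they therefore meet there with conditional probability $b_m/\mathcal A_m$. This also holds for the first meeting of routes started at one site, with $j_0=0$. For independent uniform starting sites it holds with $\mathcal A_1=\Omega$.

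Let $\mathcal A'$ be the largest area of a hop used by the first route strictly between two slots at distance $d$, with $\mathcal A'=1$ if there is none. Then
\[
\frac{b_m}{\mathcal A_m}\le\min\Big(1,\frac{b_m}{\mathcal A'}\Big)
\le\frac{b_m}\Omega+\Big(\frac{b_m}{\mathcal A'}\Big)^{0.7\sigma}\mathbf 1\{\mathcal A'<\Omega\}.
\]
The event $\mathcal A'=b<\Omega$ requires that no hop of area $4b$ was used. The mean of $(\mathcal A')^{-0.7\sigma}\mathbf 1\{\mathcal A'<\Omega\}$ is thus at most
\[
C\sum_bb^{-0.7\sigma}\exp(-c\,d\,b^{-0.6\sigma})\le Cd^{-7/6}.
\]
These bounds involve disjoint slots for different $m$. After averaging over offers and acceptances, a meeting in slot $j$, at distance $d$ from the previous one, has weight at most $f_j+\gamma_jd^{-7/6}$. For the bridge slot of gap $i$ we can take
\begin{equation}
f_j=w_j\,\bar a_i/\Omega,\qquad\gamma_j=Cw(a_i)\,a_i^{0.7\sigma}.
\end{equation}
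Both routes use a hop of area $b$ with probability at most $Cb^{-1.1\sigma}$. Since $b/\Omega\le(b/\Omega)^\sigma$, for a hop slot and $\delta\le\sigma/20$ we can take
\begin{equation}
f_j=C\Omega^{-\sigma},\qquad\gamma_j=C\sum_bw(b)\,b^{-0.4\sigma}.
\end{equation}

Define recursively, for $0\le j\le2N+1$,
\begin{equation}
Y_j=1+\sum_{j'>j}\frac{\gamma_{j'}Y_{j'}}{(j'-j)^{7/6}},\qquad
\Phi=\sum_{j\ge1}f_jY_j ,
\end{equation}
and put $Y=Y_0$. Grouping terms by the slots in which the factor $f$ is chosen, we bound the sum over all meeting sequences by $Y\prod_j(1+f_jY_j)\le Ye^\Phi$. Let $\tilde Y$ and $\tilde\Phi$ be the same quantities with the slots read in reverse order.

The $\gamma_j$ are independent. By Eq.~\eqref{moment} they tend to zero with $\delta$, in $L^{4/3}$ if $\sigma=s$ and in $L^{32}$ if $\sigma=s/40$. This convergence is uniform on $I$ and does not involve $R_0$ or $J_0$. Expanding $Y_j$ and using Minkowski's inequality, we can fix $\delta\le\min_Is/800$ so small that
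\begin{equation}\label{Y}
\|Y_j\|_{4/3}\le2\ \ (\sigma=s),\quad\|Y_j\|_{32}\le2\ \ (\sigma=s/40).
\end{equation}
These bounds hold in both directions and for every $N$, including $N=\infty$.

\begin{lemma}\label{second}
Suppose each bridge has a cost $w_j\le w(\bar a_i)$. If strong layers $0$ and $N$ are rigid plates, their correlation satisfies
\begin{equation}\label{plates}
G^{-2}\le De^{\Phi}.
\end{equation}
Without plates, if $N\ge\Omega^{0.6\sigma}$ and $u$ is any site of strong layer $0$, then
\begin{equation}\label{points}
L^{-2}\sum_vG(u,v)^{-2}\le CDY\tilde Ye^{\Phi+\tilde\Phi},
\end{equation}
where $v$ runs over strong layer $N$.
\end{lemma}

\pf The inequality $q\le G\sqrt W$ of Lemma~\ref{route} remains true when $q$ and $W$ are averaged over offers. With plates, start the routes at uniform sites. The first meeting then carries only the factor $f$, which gives Eq.~\eqref{plates}.

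Without plates, keep only the routes that use a hop of area $\Omega$. They have averaged mass $q\ge c$, and their endpoint is uniform. For each $v$, keep those ending at $v$ and multiply their measure by $L^2$, which restores the mass $q$. The average of $W$ over $v$ is then $L^2$ times the earlier sum, restricted to pairs of kept routes with a common endpoint.

After the last listed meeting, a common endpoint has conditional probability $1/(R_0^2\mathcal A_{k+1})$, where $\mathcal A_{k+1}$ is the largest area used from slot $j_k$ onward. At least one $\mathcal A_h$ equals $\Omega$. The geometric factor is therefore
\[
\Omega\,\frac{b_1\cdots b_k}{\mathcal A_1\cdots\mathcal A_{k+1}}
=\prod_{m<h}\frac{b_m}{\mathcal A_m}\prod_{m\ge h}\frac{b_m}{\mathcal A_{m+1}} .
\]
Bound this by the sum of the right side over $h$. The first product is a forward meeting sequence and the second is a backward one. Their bounds involve disjoint slots, so the total is at most $D\cdot Ye^\Phi\cdot\tilde Ye^{\tilde\Phi}$. \done

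\emph{Removing the loss in the exponent.} The costs $w(\bar a_i)$ grow as $a_i^\delta$, because an isolated face has only algebraic order. Used as they stand, they would miss an interval of temperatures below $T_s$. We now use the reserve copy to give the faces of thick gaps true long-range order.

\begin{lemma}\label{sharp}
The bridges can be enlarged, keeping the cells edge-disjoint, so that gap $i$ has a cost $\hat w_i\le w(\bar a_i)$ with
\[
\E[\hat w_i^4\mid\ell_i]\le C .
\]
For $\Omega\ge a_i$, $\hat w_i$ is a translation-covariant function of the gap sequence that does not depend on $\Omega$.
\end{lemma}

\pf Put $\sigma=s/40$ and $H(a)=\lceil a^{0.6\sigma}\rceil$. Call gap $i$ \emph{isolated} if no $i'\ne i$ has $a_{i'}\ge a_i$ and $|i-i'|\le2H(a_{i'})+1$. By Eq.~\eqref{moment}, given $\ell_i$, isolation fails with probability at most
\[
C\sum_{a\ge a_i}H(a)a^{-0.95s}\le Ca_i^{-0.9s},
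\]
where $a$ runs over powers of $4$.

Consider a bridge over an isolated gap, with square $S$. Its two \emph{buffers} are the parts of the reserve copy over $S$ that extend from its faces through the next $H(\bar a_i)$ gaps on either side. Buffers of different bridges over isolated gaps are disjoint.

Regard each buffer as a stack with top area $\bar a_i$ in place of $\Omega$, with the costs of Eq.~\eqref{crude}. Its gaps are independent of $\ell_i$. It contains a gap with $a_{i'}>\bar a_i$ with probability at most $C\bar a_i^{-0.9s}$. Each of its slots has $\E f_j\le C\bar a_i^{-\sigma}$, and $f_j$ is independent of $Y_j$. Hence
\[
\E(\Phi+\tilde\Phi)\le CH(\bar a_i)\,\bar a_i^{-\sigma}\le C\bar a_i^{-s/100}.
\]
Call gap $i$ \emph{good} if it is isolated and if, in both buffers, all gaps have $a_{i'}\le\bar a_i$ and $\Phi+\tilde\Phi\le1$. Given $\ell_i$, it fails to be good with probability at most $C\bar a_i^{-s/100}$.

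For a good gap, add the buffers to each bridge. If $u$ and $u'$ lie on one face and $v$ lies at the far end of its buffer, Eq.~\eqref{tri} gives $G(u,u')^{-1}\le G(u,v)^{-1}G(u',v)^{-1}$ within the buffer. Average over $v$, and use Cauchy--Schwarz and Eq.~\eqref{points}. Equation \eqref{bridge}, with each buffer included in its face, now holds with $m_\pm^{-1}\le CY_\pm\tilde Y_\pm$. We can therefore take
\[
\hat w_i=\min\big\{w(\bar a_i),\ C(Y_-\tilde Y_-Y_+\tilde Y_+)^2\big\}.
\]
Its fourth moment is bounded by Eq.~\eqref{Y} and H\"older's inequality. For other gaps take $\hat w_i=w(\bar a_i)$. They contribute at most $C\bar a_i^{4\delta-s/100}\le C$. \done

A plate is obtained from the infinite stack by merging all layers beyond it. This only raises the correlations in a cell, so the costs $\hat w_i$ remain valid in the presence of plates.

\emph{Lower bounds in Theorem~\ref{main}.} Apply Lemma~\ref{second} with $\sigma=s$ and the costs $\hat w_i$. If $j$ is the slot of gap $i$, then $Y_j$ is independent of $\ell_i$. H\"older's inequality with exponents $4$ and $4/3$ gives
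\begin{equation}\label{key}
\E[\hat w_iY_j\mid\ell_i]\le C,
\end{equation}
and the same holds in the reverse direction. The geometric law gives $\E\ln D_i\le C\Pr(a_i>\Omega)\le C\Gamma$. With Eq.~\eqref{Gam2} we obtain
\begin{equation}\label{total}
\E(\ln D+\Phi+\tilde\Phi)\le CN\Gamma(L).
\end{equation}

For (a) and (b), move the upper plate from layer $N$ out to strong layer $N$. Also reduce $L$, by less than a factor of two, to the form $R_0\sqrt\Omega$. Both changes lower $Q$. Lemma~\ref{GQ} and Eq.~\eqref{plates} give
\begin{equation}\label{Qlow}
1+Q^{-1}\le De^\Phi .
\end{equation}

Suppose $T<T_s$, so that $s=1$ and $\E a_1<\infty$. Almost surely $\max_{1\le i\le N}a_i=o(N)$, so eventually $D=1$. Extend the sums $Y_j$ to the infinite stack. Then $\Omega\Phi$ is bounded by a sum of $N+1$ consecutive terms of a stationary ergodic sequence that does not depend on $\Omega$. By Eq.~\eqref{key}, each term has mean at most $C\E a_1$. The ergodic theorem gives $\limsup\Omega\Phi/N\le C\E a_1$. Since $\Omega/N\to\infty$, we have $\Phi\to0$, and Eq.~\eqref{Qlow} yields $\liminf\rho_\perp\ge c/\E a_1$. Equation \eqref{mean} completes (a).

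For (b), let $L'$ be the smallest size of the form $R_0\sqrt\Omega$ with $L'^2\ge M'\Sigma_N$. By Eq.~\eqref{Gamma}, $N\Gamma(L')$ is as small as we wish if $M'$ is large. Equations \eqref{total} and \eqref{Qlow} and Markov's inequality then give $Q\ge1$ at size $L'$, with probability at least $1-\epsilon/2$. For $L\ge L'$, delete edges to cut the stack into $\lfloor L/L'\rfloor^2$ identical columns. Their values of $Q$ add, so $\rho_\perp\ge cN/(M'\Sigma_N)$. This completes (b).

For (c), first let $L=R_0\sqrt\Omega$. By Eq.~\eqref{tri}, $\Delta=-\ln G$ obeys the triangle inequality. Put $x$ in layer $0$ and $y$ in layer $n$. Move each vertically to the first strong layer at or above it, reaching sites $u$ and $u'$. The mean cost in $\Delta$ is at most $C$.

Take $N=n+\lceil\Omega^{0.6s}\rceil$, and average $\Delta(u,u')\le\Delta(u,v)+\Delta(u',v)$ over $v$ in strong layer $N$. Jensen's inequality and Eq.~\eqref{points} apply to both terms. The quantities $D,\Phi,\tilde\Phi,\tilde Y$ for $u'$ are at most those for $u$. The remaining factor $Y$ has mean at most $2$, because the gaps above $u'$ are independent and geometric. Equations \eqref{Y}, \eqref{total}, and \eqref{Gam2} give
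\[
\E\Delta(x,y)\le C+CN\Gamma\le C+Cn\Gamma .
\]
A general $\Lambda_L$ is covered by four corner squares of side $R_0\sqrt\Omega>L/2$ that share a site. One more use of the triangle inequality handles this case. The middle inequality in (c) is Jensen's, and Theorem~\ref{main} is proved. \done

\emph{Momentum distribution.} The axial momentum distribution, integrated over the in-plane momentum as in Ref.~\cite{Reed} and averaged over disorder, is
\[
\bar n_\perp(k)=\sum_ne^{ikn}\,L^{-2}\sum_{\mathbf r}\E G\big((\mathbf r,0),(\mathbf r,n)\big).
\]
It is nonnegative and has mean $1$ over the Brillouin zone. Part (c) gives $\bar n_\perp(0)\asymp1/\Gamma$ and $\bar n_\perp(0)-\bar n_\perp(k)\le Ck^2/\Gamma^3$. The set on which $\bar n_\perp$ exceeds half its maximum therefore contains $|k|\le c\Gamma$. By the normalization, that set has length at most $C\Gamma$. The central peak thus has width
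\begin{equation}
\Delta k\asymp\Gamma(L),
\end{equation}
with the three regimes of Eq.~\eqref{Gamma}. Letting $L\to\infty$ in (c) shows that long-range order persists on both sides of $T_s$. The presence of a condensate therefore cannot distinguish the two phases, whereas the dependence of $\Delta k$ on the layer area can.

\emph{Random tunneling.} The proof of (a) also covers a stack of strong layers with independent, identically distributed, bounded couplings $J_{\perp,i}>0$. A gap then has $Q=R^2J_{\perp,i}/T$, so we take $r_i\ge1$ proportional to $1/J_{\perp,i}$. If $\E r_i=\infty$, Eq.~\eqref{upper} gives zero stiffness. If $\E r_i<\infty$, Eq.~\eqref{moment} holds with $s=1$, and the proof of the lower bound is unchanged. For large $J_u$, depending on $T$ and on the law, the stiffness is thus positive exactly when $\E(1/J_{\perp,i})<\infty$.

\section{Conclusion}

The two Griffiths phases of the randomly layered \emph{XY} model with sufficiently strong layers are separated by a sharp transition at $p\,e^{1/\xi(T_s)}=1$. In the sliding phase the stiffness of $N$ layers is of order $N^{1-z}$, and the axial coherence length is of order $L^{2/z}$. At $T_s$ these become $1/\ln N$ and $L^2/\ln L$. In the Griffiths superfluid, which fills the nonempty interval $T_l<T<T_s$, they are of order $T_s-T$ and $(T_s-T)L^2$. This proves the stiffness laws predicted in Ref.~\cite{Mohan} in this regime and ties them to an observable of the kind measured in Ref.~\cite{Reed}.

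The theorem concerns the classical phase model without a trap, and the threshold $J_0$ is not optimized. It does not decide which phase was reached at a given temperature in the $^{87}$Rb experiment. It does suggest a test that needs no stiffness measurement. In a stack longer than its coherence length, the peak width times the layer area should stay bounded as the area grows in the Griffiths superfluid. In the sliding phase it should grow as the area to the power $1-1/z$.

\end{document}
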